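\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{teorema}{Theorem}[section]
\newtheorem{lema}[teorema]{Lemma}
\newtheorem{corolario}[teorema]{Corollary}
\newtheorem{proposicao}[teorema]{Proposition}
\newenvironment{profe}{\noindent{\bf Proof:}}{\hfill$\square$\par\medskip}
\newenvironment{exemplo}{\noindent{\bf Example:}}{\par\medskip}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title{Conley indices on flag bundles\\ from the unstable sets}
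\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Patr\~ao, San Martin and Seco found the stable sets of the Morse components
of a flow on a flag bundle. For flows with a conformal reduction they also
proved that the Conley index of a component is the Thom space of its unstable
bundle. We give short proofs of both theorems. The index is read off from the
topology of the unstable set, and the conformal reduction is not needed.
\end{abstract}

\section{Introduction}

This paper is about the stable sets and the Conley indices of the Morse
components of flows on flag bundles.

The setting is that of Patr\~ao-San Martin-Seco \cite{pss}. Let $G$ be a
connected noncompact semi-simple Lie group with finite center, and let
$Q\to X$ be a locally trivial principal $G$-bundle over a compact Hausdorff
space. Let $\phi_t$ be a continuous flow of automorphisms of $Q$ whose flow
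on $X$ is chain transitive. Time may be $\mathbb{Z}$ or $\R$, except that
Conley indices are considered only for $\R$. By \cite{bsm}, \cite{psm} and
\cite{sms}, the flow preserves a reduction $Q_\phi$ of $Q$ to the centralizer
$Z_H$ of a split element $H$. In each fiber of a flag bundle, the finest
Morse components are the components of the fixed point set of $\exp(tH)$.

Two theorems about these components are proved in \cite{pss}. The first
(Theorem 5.3 there) says that their stable sets are, fiber by fiber, the
stable manifolds of $\exp(tH)$. The proof is an induction on the Weyl group,
based on a formula for chain domains of attraction and on two descriptions of
the Schubert cells. The second and main theorem (Theorem 7.4 there) says that
the Conley index of a component is the Thom space of its unstable bundle.
Starting from the first theorem, the proof conjugates the flow to a linear one
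around the component, applies Fenichel's uniformity lemma, passes to an
adapted norm and builds an index pair from disk bundles. The conjugation
requires a \emph{conformal reduction}, that is, an invariant reduction of
$Q_\phi$ to a certain smaller group. This hypothesis remains in the published
version and in the application made in \cite{fps}, and Patr\~ao-Seco
\cite{ps} later asked for a linearization that would work without it. We know
of no other proof of the theorem.

Here we prove both theorems for all flows in the above setting (Theorems
\ref{teo:stable} and \ref{teo:conley}). The stable sets come from the
contraction of a single vector bundle over $X$, which serves for all the
components of all the flag bundles. For the index we prove a general
statement: if the unstable set of a Morse component is a vector bundle over
it and is a strong deformation retract of an open set, then the index is the
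Thom space of that bundle (Proposition \ref{prop:index}). Neither the bundle
structure nor the retraction has to commute with the flow. We may therefore
construct them on the flag manifold and carry them over by a reduction of
$Q_\phi$ to a compact group, which always exists. This is why the conformal
reduction disappears, together with the linearization around each component,
the adapted norms and the disk bundle index pairs.

No result of \cite{pss} is used. Besides the description of the Morse
components, which is needed to state the theorems, we quote only classical
facts: the basics of Conley's theory, the Bruhat decomposition, invariance of
domain and invariant tubular neighborhoods.

Several of the ideas have earlier sources. The linear chart around the
attractor in Lemma \ref{lem:contr} is due to San Martin-Seco \cite{sms}.
Related contraction arguments appear in \cite{fps} and \cite{ps} for
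translations, and in Da Silva-Kawan \cite{dsk} for control flows. The map in
Lemma \ref{lem:fiber} (i) is a restriction of the map of \cite{pss}, Section
3, written with the orthogonal complements used in \cite{ps}. The idea of
comparing the index with the compactified unstable set is due to
Robbin-Salamon \cite{rs}, who work up to shape equivalence (see also
\cite{kr}, \cite{sanj}). To obtain a homotopy equivalence we adapt to pairs
the familiar device of flowing towards an attractor and then retracting onto
it (see e.g. \cite{mb}).

\section{Preliminaries}

\subsection{Flows on topological spaces}

Let $\phi_t$ be a flow on a compact Hausdorff space $E$, and write
$\omega(x)$ and $\omega^*(x)$ for the forward and backward limit sets of $x$.
The stable set $\st(\M)$ of a compact invariant set $\M$ consists of the
points with $\omega(x)\subset\M$, and the unstable set $\un(\M)$ of those
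with $\omega^*(x)\subset\M$. A compact invariant set $A$ \emph{attracts} a
set $N$ if each neighborhood of $A$ contains $\phi_t(N)$ for all large $t$.
It is an \emph{attractor} if it attracts one of its neighborhoods.

Morse decompositions are given by increasing sequences of attractors (see
\cite{c}, Chapter II, and \cite{patr}). Precisely, for each component $\M$ of
a Morse decomposition there are attractors $A_0\subset A_1$, with $A_0$
possibly empty, such that
\begin{equation}\label{eq:morse}
\M=\{x\in A_1:\ \omega(x)\cap A_0=\emptyset\}.
\end{equation}
Thus $\M$ is the largest compact invariant subset of $A_1\setminus A_0$.

Now let time be continuous. A compact pair $(N_1,N_0)$ is an \emph{index
pair} for $\M$ if
\begin{itemize}
\item[1)] $\M$ lies in the interior of $N_1\setminus N_0$ and is the largest
invariant subset of $\cl(N_1\setminus N_0)$;
\item[2)] $N_0$ is positively invariant relative to $N_1$, and a forward
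orbit can leave $N_1$ only by passing through $N_0$.
\end{itemize}
The pointed homotopy type of $N_1/N_0$ does not depend on the index pair
(\cite{c}, \cite{cz}) and is the \emph{Conley index} $h(\M)$. As usual
$Y/\emptyset$ is $Y$ with an isolated base point added. For every compact
Hausdorff pair $(Y,B)$, the space $Y/B$ is then the one-point
compactification $(Y\setminus B)^+$.

We use only the following standard index pair.

\begin{lema}\label{lem:pair}
With $A_0,A_1$ as in (\ref{eq:morse}) we have $\un(\M)=A_1\setminus A_0$.
There is an index pair $(N_1,N_0)$ for $\M$ in which each $N_i$ is a
positively invariant neighborhood of $A_i$ attracted by $A_i$.
\end{lema}

\begin{profe}
Let $D_i$ be a compact neighborhood attracted by $A_i$. Since
$\phi_t(D_i)\subset D_i$ for large $t$, the positively invariant set
$N_i=\bigcup_{t\geq0}\phi_t(D_i)$ is compact, and it is attracted by $A_i$.
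Replacing $N_1$ by $N_1\cup N_0$ we get $N_0\subset N_1$.

If $\phi_{-t}(x)\in N_i$ for arbitrarily large $t$, then $x$ lies in every
neighborhood of $A_i$, so $x\in A_i$. Hence $\omega^*(x)$ is disjoint from
$A_i$ when $x\notin A_i$, while it is contained in $A_i$ when $x\in A_i$.
This gives $\un(\M)=A_1\setminus A_0$. It also shows that the largest
invariant subset of $\cl(N_1\setminus N_0)$, which is compact and misses
$A_0$, lies in $A_1$ and hence in $\M$. By (\ref{eq:morse}) we have
$\M\subset(\inte N_1)\setminus N_0$. So (1) holds, and (2) follows from
positive invariance.
\end{profe}

The \emph{Thom space} $T(\mathcal{V})$ of a vector bundle $\mathcal{V}$ is
its disk bundle modulo its sphere bundle. The open disk bundle is
homeomorphic to $\mathcal{V}$, so over a compact Hausdorff base
$T(\mathcal{V})=\mathcal{V}^+$.

\subsection{Semi-simple Lie theory}

We follow the notation of \cite{pss}; for the facts see \cite{dkv}. Let $\g$
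be the Lie algebra of $G$, with Cartan-Killing form
$\langle\cdot,\cdot\rangle$. Fix a Cartan involution $\theta$, with maximal
compact subgroup $K$ and $K$-invariant inner product
$B_\theta(Y,Z)=-\langle Y,\theta Z\rangle$. Fix also a maximal abelian
subspace $\mathfrak{a}$ of the $(-1)$-eigenspace of $\theta$ and a chamber
$\mathfrak{a}^+$, with simple roots $\Sigma$ and Weyl group $\mathcal{W}$.

For $H\in\cl\mathfrak{a}^+$ the operator $\ad(H)$ is $B_\theta$-symmetric.
Its negative, zero and positive eigenvalues give an orthogonal decomposition
\[
\g=\n_H^-\oplus\mathfrak{z}_H\oplus\n_H^+ ,
\]
and $\theta$ exchanges $\n_H^-$ and $\n_H^+$ isometrically. The centralizer
$Z_H$ of $H$ in $G$ preserves each summand. We put $K_H=K\cap Z_H$,
$N_H^\pm=\exp\n_H^\pm$ and $\Theta(H)=\{\alpha\in\Sigma:\alpha(H)=0\}$.

The subalgebras $\n_H^-$ and $\mathfrak{z}_H\oplus\n_H^+$ depend only on
$\Theta=\Theta(H)$ and are also written $\n_\Theta^-$ and
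$\mathfrak{p}_\Theta$. Every $\Theta\subset\Sigma$ occurs in this way. The
flag manifold $\F_\Theta$ is the quotient of $G$ by the normalizer of
$\mathfrak{p}_\Theta$. Its origin $b_\Theta$ has isotropy algebra
$\mathfrak{p}_\Theta$, the group $K$ acts transitively on it, and
\begin{equation}\label{eq:cell}
\n_\Theta^-\to\F_\Theta,\qquad Y\mapsto\exp(Y)b_\Theta,
\end{equation}
is a diffeomorphism onto an open set.

\section{Gradient flows on flag manifolds}

Fix $H\in\cl\mathfrak{a}^+$ and an arbitrary $\Theta\subset\Sigma$. By
\cite{dkv}, Section 3, the components of the fixed point set of $\exp(tH)$ in
$\F_\Theta$ are the compact manifolds
\[
\fix_\Theta(H,w)=Z_Hwb_\Theta=K_Hwb_\Theta,\qquad w\in\mathcal{W},
\]
and their stable and unstable manifolds are the embedded, $Z_H$-invariant
submanifolds
\[
\st_\Theta(H,w)=N_H^-\,\fix_\Theta(H,w),\qquad
\un_\Theta(H,w)=N_H^+\,\fix_\Theta(H,w).
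\]
The stable manifolds cover $\F_\Theta$, and so do the unstable ones (Bruhat
decomposition).

Write $Y\cdot x\in T_x\F_\Theta$ for the infinitesimal action of $Y\in\g$.
The spaces $\n_H^\pm\cdot x$, $x\in\fix_\Theta(H,w)$, are permuted
transitively by $Z_H$. So they form $Z_H$-invariant vector bundles
$V_\Theta^\pm(H,w)$ over $\fix_\Theta(H,w)$.

\begin{lema}\label{lem:fiber}
Let $W=\un_\Theta(H,w)$ and $V=V_\Theta^+(H,w)$.
\begin{itemize}
\item[i)] There is a $K_H$-equivariant homeomorphism $\psi:V\to W$ which is
the identity on $\fix_\Theta(H,w)$.
\item[ii)] There is a $K_H$-equivariant strong deformation retraction of a
$K_H$-invariant open subset of $\F_\Theta$ onto $W$.
\end{itemize}
The same holds for $\st_\Theta(H,w)$ and $V_\Theta^-(H,w)$.
\end{lema}

\begin{profe}
Let $\g_x^\perp$ be the $B_\theta$-orthogonal complement of the isotropy
algebra $\g_x$ at $x$. The formula
\[
\psi(Y\cdot x)=\exp(Y)x,\qquad Y\in\g_x^\perp,
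\]
defines a smooth $K$-equivariant map $T\F_\Theta\to\F_\Theta$. By
(\ref{eq:cell}) and the transitivity of $K$, it takes each $T_x\F_\Theta$
diffeomorphically onto an open neighborhood of $x$.

Let $x\in\fix_\Theta(H,w)$. The symmetric operator $\ad(H)$ preserves $\g_x$
and hence $\g_x^\perp$. It follows that $V_x=(\n_H^+\cap\g_x^\perp)\cdot x$,
and that the chart $Y\mapsto\exp(Y)x$ conjugates $e^{t\ad(H)}$ on
$\g_x^\perp$ to $\exp(tH)$ on an invariant open neighborhood of $x$.
Therefore $\psi$ maps $V_x$ bijectively onto
\[
\{y\in\F_\Theta:\ \exp(tH)y\to x\mbox{ as }t\to-\infty\}.
\]
These sets are disjoint and contained in $W$. They cover $W$, because
$\exp(tH)nx\to x$ as $t\to-\infty$ for $n\in N_H^+$. So $\psi:V\to W$ is a
continuous bijection. The manifolds $V$ and $W$ have the same dimension,
since $T_xW=(\mathfrak{z}_H\cdot x)\oplus(\n_H^+\cdot x)$. Invariance of
domain gives (i).

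Being embedded, $W$ is a closed submanifold of the $K_H$-invariant open set
$\F_\Theta\setminus(\cl W\setminus W)$. A closed invariant submanifold for a
smooth action of a compact group has an invariant open tubular neighborhood
(\cite{bredon}, Theorem VI.2.2). Scaling its fibers gives (ii). For the
stable manifold reverse the sign of $t$.
\end{profe}

\section{Morse components on flag bundles}

We return to the flow $\phi_t$ on $Q$ of the introduction. It acts on the
flag bundle $\E_\Theta=Q\times_G\F_\Theta$, a compact Hausdorff space, by
$\phi_t(q\cdot b)=\phi_t(q)\cdot b$. The objects of our theorems are defined
by the following result of \cite{bsm} and \cite{psm}, in the form given in
\cite{sms}, Section 5.

\begin{teorema}\label{teo:morse}
There are $H\in\cl\mathfrak{a}^+$ and a $\phi_t$-invariant $Z_H$-reduction
$Q_\phi\subset Q$ such that, for every $\Theta\subset\Sigma$, the components
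of the finest Morse decomposition of $\E_\Theta$ are the sets
\[
\M_\Theta^w=Q_\phi\cdot\fix_\Theta(H,w),\qquad w\in\mathcal{W}.
\]
The component $\M_\Theta^1$ is an attractor.
\end{teorema}

We fix such $H$ and $Q_\phi$. The \emph{stable} and \emph{unstable bundles}
of $\M_\Theta^w$ are the vector bundles over $\M_\Theta^w$ given by
\[
\mathcal{S}_\Theta^w=Q_\phi\times_{Z_H}V_\Theta^-(H,w),\qquad
\U_\Theta^w=Q_\phi\times_{Z_H}V_\Theta^+(H,w).
\]
A conformal reduction in the sense of \cite{pss} is a $\phi_t$-invariant
reduction $C_\phi$ of $Q_\phi$ to the group
$L_H=K_H\exp\mathfrak{a}_{\Theta(H)}$, where
$\mathfrak{a}_{\Theta(H)}\subset\mathfrak{a}$ is the common kernel of the
roots in $\Theta(H)$. When it exists,
$\U_\Theta^w=C_\phi\times_{L_H}V_\Theta^+(H,w)$, because reducing the
structure group does not change associated bundles. So $\U_\Theta^w$ is the
bundle that appears in \cite{pss}.

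Since $Z_H/K_H$ is diffeomorphic to a Euclidean space, $Q_\phi$ has a
$K_H$-reduction $R$, in general not invariant under the flow. We fix one and
regard the bundles associated to $Q_\phi$ also as bundles associated to $R$.
By local triviality, $K_H$-invariant open subsets of the fibers give open
subsets of the bundles, and $K_H$-equivariant maps and homotopies of the
fibers give continuous maps and homotopies of the bundles. If
$W\subset\F_\Theta$ is $Z_H$-invariant then $Q_\phi\cdot W=R\cdot W$, and this
subspace of $\E_\Theta$ is $R\times_{K_H}W$.

\section{Stable and unstable sets}

Consider the vector bundles
\[
\N^\pm=Q_\phi\times_{Z_H}\n_H^\pm=R\times_{K_H}\n_H^\pm
\]
over $X$. The first description gives them linear flows, still written
$\phi_t$. The second gives them metrics, induced by $B_\theta$.

\begin{lema}\label{lem:contr}
As $t\to+\infty$, the operator norms of $\phi_t$ on $\N^-$ and of $\phi_{-t}$
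on $\N^+$ tend to zero, uniformly over $X$.
\end{lema}

\begin{profe}
Put $\Delta=\Theta(H)$, so that $\n_H^-=\n_\Delta^-$ and $Z_H$ fixes
$b_\Delta$. The chart (\ref{eq:cell}) of $\F_\Delta$ is then
$Z_H$-equivariant, and
\[
\N^-\to\E_\Delta,\qquad q\cdot Y\mapsto q\cdot\exp(Y)b_\Delta
\qquad(q\in Q_\phi)
\]
is an open embedding that commutes with the flows. It takes the zero section
onto the attractor $\M_\Delta^1$. As $X$ is compact, the zero section
therefore attracts the disk bundle of some radius $\delta>0$. Given
$\varepsilon>0$, for all large $t$ this disk bundle is mapped by $\phi_t$
into the one of radius $\varepsilon\delta$. By linearity the norm of $\phi_t$
is then at most $\varepsilon$.

The Cartan-Killing form is $Z_H$-invariant and identifies $\n_H^+$
isometrically with the dual of $\n_H^-$. Hence $\phi_{-t}$ on $\N^+$ is the
transpose of $\phi_t$ on $\N^-$, and it satisfies the same bound.
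\end{profe}

\begin{teorema}\label{teo:stable}
For all $\Theta\subset\Sigma$ and $w\in\mathcal{W}$,
\[
\st(\M_\Theta^w)=Q_\phi\cdot\st_\Theta(H,w),\qquad
\un(\M_\Theta^w)=Q_\phi\cdot\un_\Theta(H,w).
\]
These sets are homeomorphic to the vector bundles $\mathcal{S}_\Theta^w$ and
$\U_\Theta^w$ respectively, and each is a strong deformation retract of an
open subset of $\E_\Theta$.
\end{teorema}

\begin{profe}
Pull $\N^-$ back to $\M_\Theta^w$ and consider the map
\[
\N^-\times_X\M_\Theta^w\to\E_\Theta,\qquad
(q\cdot Y,\,q\cdot b)\mapsto q\cdot\exp(Y)b\qquad(q\in Q_\phi).
\]
Since $(Y,b)\mapsto\exp(Y)b$ is $Z_H$-equivariant, this map is well defined,
continuous and commutes with the flows. Its image is
$Q_\phi\cdot\st_\Theta(H,w)$, and it takes the zero section onto
$\M_\Theta^w$. By Lemma \ref{lem:contr}, every forward orbit in its domain
tends to the zero section, which is compact. Hence
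\[
Q_\phi\cdot\st_\Theta(H,w)\subset\st(\M_\Theta^w).
\]
As the component varies, the sets on the left cover $\E_\Theta$ and the sets
on the right are disjoint. So all these inclusions are equalities. The same
argument with $\N^+$ and backward orbits gives the unstable sets. The last
assertions follow by carrying Lemma \ref{lem:fiber} to $\E_\Theta$ through
$R$.
\end{profe}

\section{Conley indices}

In this section time is continuous. We first show that the two topological
properties in Theorem \ref{teo:stable} determine the index, for any flow.

\begin{proposicao}\label{prop:index}
Let $\M$ be a component of a Morse decomposition of a flow on a compact
Hausdorff space $E$. Suppose that $U=\un(\M)$ is
\begin{itemize}
\item[a)] a strong deformation retract of an open set $O\subset E$, and
\item[b)] homeomorphic to the total space of a vector bundle $\U\to\M$.
\end{itemize}
Then $h(\M)$ is the pointed homotopy type of $T(\U)$.
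\end{proposicao}

\begin{profe}
We apply twice the following observation on compact pairs
$(Y',B')\subset(Y,B)$.
\begin{itemize}
\item[$(*)$] Suppose that a homotopy of $Y$ starts at the identity, maps each
of $B$, $Y'$, $B'$ into itself at all times, and ends with a map of $(Y,B)$
into $(Y',B')$. Then $Y'/B'\simeq Y/B$ as pointed spaces.
\end{itemize}
Indeed, the final map is a homotopy inverse of the inclusion of pairs.

Take $A_i$ and $N_i$ from Lemma \ref{lem:pair}. Then $U=A_1\setminus A_0$,
and $C=A_1\setminus\inte N_0$ is a compact subset of $U$.

\smallskip
\emph{Step 1: $N_1/N_0\simeq(U\setminus N_0)^+$.}
Let $r_s:O\to O$, $s\in[0,1]$, be the deformation in (a), with
$r_0=\mathrm{id}$ and $r_1(O)=U$. By Urysohn's lemma there is a continuous
$\chi:E\to[0,1]$, equal to $1$ near $C$, whose support lies in
$O\setminus A_0$. Define a homotopy of $E$ by
\[
f_s(x)=r_{s\chi(x)}(x)\quad\mbox{if }x\in O,\qquad
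f_s(x)=x\quad\mbox{if }x\notin O.
\]
It starts at the identity and fixes $A_1=U\cup A_0$ pointwise. Since $[0,1]$
is compact, the set of $x$ with $f_s(x)\in N_i$ for all $s$ is a neighborhood
of $A_i$. Moreover $f_1$ maps a neighborhood of $C$ into $U$, and by
continuity it maps a neighborhood of $A_1\setminus C\subset\inte N_0$ into
$N_0$. So $f_1^{-1}(A_1\cup N_0)$ is a neighborhood of $A_1$. As $A_i$
attracts $N_i$, there is $\tau>0$ such that
\[
f_s\phi_\tau(N_i)\subset N_i\quad(i=0,1,\ s\in[0,1]),\qquad
f_1\phi_\tau(N_1)\subset A_1\cup N_0 .
\]
Run $\phi_t$ for $0\leq t\leq\tau$ and then $f_s\phi_\tau$ for
$0\leq s\leq1$. This homotopy maps each of $N_1$, $N_0$, $A_1$ into itself.
By $(*)$,
\[
N_1/N_0\simeq(A_1\cup N_0)/N_0=(U\setminus N_0)^+ .
\]

\emph{Step 2: $(U\setminus N_0)^+\simeq U^+$.}
The flow descends to $A_1/A_0=U^+=U\cup\{\infty\}$, where it fixes $\infty$.
The compact set $B=(U\cap N_0)\cup\{\infty\}$ is positively invariant.
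Identify $U$ with $\U$ by (b), choose a bundle metric with $|u|<1$ on $C$,
and put $|\infty|=\infty$. The unit disk bundle is compact and misses $A_0$,
so it misses $\phi_\sigma(N_0)$ for some $\sigma>0$. Thus
\[
\phi_\sigma(B)\subset\{u\in U^+:|u|>1\}\subset B .
\]
Define $g_s:U^+\to U^+$, $s\in[0,1]$, by
\[
g_s(u)=\frac{u}{1-s|u|}\quad\mbox{if }u\in U\mbox{ and }s|u|<1,\qquad
g_s(u)=\infty\quad\mbox{otherwise}.
\]
This homotopy starts at the identity and never decreases norms, which also
shows that it is continuous at $\infty$. The map $g_1$ sends $\{|u|>1\}$ to
$\infty$. Run $\phi_t$ for $0\leq t\leq\sigma$ and then $g_s\phi_\sigma$ for
$0\leq s\leq1$. This homotopy fixes $\infty$, maps $B$ into itself and ends
by sending $B$ to $\infty$. By $(*)$ for $(U^+,\{\infty\})\subset(U^+,B)$,
\[
T(\U)=U^+\simeq U^+/B=(U\setminus N_0)^+ .
\]
Together with Step 1 this gives $N_1/N_0\simeq T(\U)$.
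\end{profe}

We obtain the main theorem of \cite{pss}, without the assumption of a
conformal reduction.

\begin{teorema}\label{teo:conley}
For all $\Theta\subset\Sigma$ and $w\in\mathcal{W}$, the Conley index
$h(\M_\Theta^w)$ is the pointed homotopy type of the Thom space
$T(\U_\Theta^w)$.
\end{teorema}

\begin{profe}
By Theorem \ref{teo:stable}, conditions (a) and (b) of Proposition
\ref{prop:index} hold with $\U=\U_\Theta^w$.
\end{profe}

\begin{corolario}
Let $n_w$ be the rank of $V_\Theta^+(H,w)$.
\begin{itemize}
\item[i)] In \v{C}ech cohomology,
$\widetilde{H}^{*+n_w}(h(\M_\Theta^w))\simeq H^*(\M_\Theta^w)$. This holds
over $\mathbb{Z}_2$ always, and over $\mathbb{Z}$ when $\U_\Theta^w$ is
orientable.
\item[ii)] For every $\Theta$, the index of the attractor $\M_\Theta^1$ is
the homotopy type of $\M_\Theta^1$ with an isolated base point added.
\item[iii)] If $X$ is contractible, $h(\M_\Theta^w)$ is the pointed homotopy
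type of $T(V_\Theta^+(H,w))$.
\end{itemize}
\end{corolario}

\begin{profe}
Item (i) is the Thom isomorphism. For (ii), we have
$\n_H^+\subset\mathfrak{p}_\Theta$, so $n_1=0$. In (iii) the bundle $R$ is
trivial. Hence the disk and sphere bundles of $\U_\Theta^w$ are the products
of $X$ with those of $V_\Theta^+(H,w)$, and we contract the factor $X$.
\end{profe}

We end with a flow to which Theorem 7.4 of \cite{pss} does not apply.

\medskip
\begin{exemplo}
Let $X$ be a point and $Q=G=\mathrm{Sl}(3,\R)$. Let $\phi_t$ be left
multiplication by $g^t=\exp t(H+E_{12})$, where $H=\mathrm{diag}(1,1,-2)$ and
$E_{12}$ is the elementary matrix. By \cite{fps}, Theorem \ref{teo:morse}
holds with this $H$ and $Q_\phi=Z_H$. A conformal reduction would be an
invariant coset $zL_H$, so that $z^{-1}g^tz\in L_H$. This is impossible,
since the elements of $L_H$ are diagonalizable over $\mathbb{C}$ and $g^1$ is
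not.

Write $\R^3=\R^2\oplus\R e_3$. In the manifold of complete flags, the flags
$(\ell\subset\ell\oplus\R e_3)$ with $\ell\subset\R^2$ form a circle, which
is a Morse component. The fiber of its unstable bundle at $\ell$ is
$\mathrm{Hom}(\R e_3,\R^2/\ell)$, so this bundle is a M\"obius band. By
Theorem \ref{teo:conley}, the Conley index of the circle is the real
projective plane.
\end{exemplo}

\end{document}
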